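\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prb}{Problem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\cs}{\mathrm{cs}}
\newcommand{\sbr}{\mathrm{sb}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Large weakly first-countable Lindel\"of spaces]{Large
(homogeneous) Lindel\"of sequential spaces with countable
$\mathrm{sb}$-character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that Arhangel'skii's theorem on the cardinality of
first-countable Lindel\"of spaces fails for weakly first-countable
spaces. For every $m\in\omega$ we construct a zero-dimensional
Lindel\"of weakly first-countable space whose cardinality and
pseudocharacter equal the $m$-th successor of the continuum. The
space can be made either scattered or topologically homogeneous. In
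particular, a problem of Banakh and Zdomskyy on the pseudocharacter
of sequential spaces has an affirmative answer within the class of
homogeneous regular Lindel\"of spaces.
\end{abstract}

\maketitle

\section*{Introduction}

First countability has two classical consequences: all points are
$G_\delta$-sets, and, by Arhangel'skii's theorem \cite{Ar2}, a
Hausdorff Lindel\"of first-countable space has at most $\cc$ points.
We show that both are lost, without any set-theoretic assumption, when
first countability is replaced by its weak form introduced in
\cite{Ar1}. All spaces below are $T_1$, a {\em compactum} is a compact
Hausdorff space, and a {\em zero-dimensional} space is one with a
base of clopen sets.

A {\em weak base} of a space $X$ assigns to each $x\in X$ a decreasing
sequence of sets $B(x,k)\ni x$, $k\in\omega$, so that $U\subset X$ is
open if and only if for each $x\in U$ some $B(x,k)$ lies in $U$. A
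space admitting such an assignment is {\em weakly first-countable}.
In the terminology of Banakh and Zdomskyy \cite{BZ}, whose notation we
follow, a Hausdorff space is weakly first-countable exactly when it is
sequential and has countable $\sbr$-character $\sbr_\chi(X)$. Its
$\cs$- and $\cs^*$-characters are then countable as well.

Arhangel'skii \cite{Ar1} asked whether weakly first-countable compacta
are first-countable or, equivalently, have countable pseudocharacter
$\psi$. Yakovlev \cite{Ya} found a counterexample under the Continuum
Hypothesis. Further counterexamples were obtained from
$\mathfrak b=\cc$ and by forcing \cite{Ny}, \cite{AGJ}, and from
parametrized $\diamondsuit$-principles \cite{GHH}. In ZFC, weakly
first-countable spaces with a non-$G_\delta$ point were constructed by
Bonnett \cite{Bo} (a $T_1$-space) and by Davis, Gruenhage and Nyikos
\cite{DGN} (a Hausdorff space). All the {\em regular} examples that we
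have found in the literature depend on additional axioms.

For topological groups nothing of this kind can happen. By
\cite[Theorem 2]{BZ}, a sequential group with countable
$\cs^*$-character has countable pseudocharacter. Assuming
$\mathfrak b=\cc$, Banakh and Zdomskyy showed that topological
homogeneity cannot replace the group structure here
\cite[Theorem 5]{BZ}. They asked for a ZFC example of a sequential
space with $\sbr_\chi(X)<\psi(X)$ \cite[Problem 3]{BZ}. In view of
\cite{Bo} and \cite{DGN}, the substance of this problem lies in the
regular case. Our principal result settles it, and shows that even the
continuum is not a bound for the pseudocharacter. By $\cc^{+m}$ we
denote the $m$-th successor of $\cc$.

\begin{theo}\label{main}
For every $m\in\omega$ there is a scattered zero-dimensional
Lindel\"of weakly first-countable space $X$ with
$|X|=\psi(X)=\cc^{+m}$. All points of $X$ but one have countable
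neighborhoods, and each neighborhood of the exceptional point has
countable complement.
\end{theo}

The exceptional behavior can be spread over the whole space.

\begin{theo}\label{homog}
For every $m\in\omega$ there is a topologically homogeneous
zero-dimensional Lindel\"of sequential space $T$ with
$$\cs^*_\chi(T)=\sbr_\chi(T)=\aleph_0\quad\text{and}\quad
|T|=\psi(T)=\cc^{+m}.$$
In particular, no point of $T$ is a $G_\delta$-set.
\end{theo}

Already for $m=0$ this removes the hypothesis $\mathfrak b=\cc$ from
\cite[Theorem 5(3)]{BZ} and replaces the totally disconnected space
given there by a zero-dimensional Lindel\"of one.

As in Yakovlev's example, the space $X$ consists of $\omega$ levels
and a point at infinity, and each point of a positive level is the
limit of a sequence from the preceding level. In the compact
constructions every {\em infinite} subset of a level has to get a
limit point, and the extra axioms serve to keep the space regular. For
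the Lindel\"of property it is enough to treat the countable sets which
have uncountable closure in an auxiliary compactum. With the real
line as the auxiliary space, this idea is due to van Douwen \cite{vD}.

Two further tools take us beyond the continuum. The first is a
compactum which imitates the Cantor set on a subset of size
$\cc^{+m}$. Its construction is related to Fedorchuk's resolutions and
to the stepping-up arguments of partition calculus. The second is a
labeling of countable sets, which allows us to use one point of this
compactum more than $\cc$ times. It comes from an induction on
cardinals like the one in \cite{JNW}. The proof of
Theorem~\ref{homog} uses a tree of copies of one space, as do
\cite{AF} and \cite{BZ}, but with a coarser topology.

We add three shorter results, which answer Problems 5, 4 and 1 of
\cite{BZ}, respectively, in suitable models of set theory.

\begin{prop}\label{p5}
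The following statements are equivalent:
\begin{enumerate}
\item each sequential compactum with countable $\cs$-character has
countable $\sbr$-character;
\item each sequential compactum with countable $\cs$-character is
first-countable.
\end{enumerate}
Under $\mathfrak b=\cc$ both fail, even for scattered compacta.
\end{prop}

\begin{prop}\label{p4}
There is a countable regular Fr\'echet-Urysohn space $Z$ with
$\cs^*_\chi(Z)=\aleph_0$ and $\sbr_\chi(Z)=\cc$. Thus
$\sbr_\chi(Z)\notin\{1,\aleph_0,\mathfrak d\}$ if $\mathfrak d<\cc$.
\end{prop}

\begin{prop}\label{p1}
After adding $\aleph_3$ Cohen reals to a model of GCH, the one-point
compactification $\alpha\cc$ of the discrete space of size $\cc$
satisfies $\cs^*_\chi(\alpha\cc)<\cs_\chi(\alpha\cc)$.
\end{prop}

Our method does not give a compact example in ZFC. Nor does it touch
the question whether points of regular symmetrizable spaces are
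$G_\delta$-sets, see \cite{DGN}. The restriction to the cardinals
$\cc^{+m}$ comes from Lemma~\ref{label} below, and we do not know
whether it can be removed.

\begin{prb}
Does ZFC prove that there are regular Lindel\"of weakly
first-countable spaces of arbitrarily large cardinality?
\end{prb}

\section*{On labelings and tame compacta}

\begin{dfn}
A {\em labeling} of a set $Y$ is a function $\lambda$, defined on a
family $\mathcal S$ of countably infinite subsets of $Y$, such that
\begin{itemize}
\item[(L1)] each infinite subset of $Y$ contains a member of
$\mathcal S$;
\item[(L2)] if $S\in\mathcal S$ and $S'\subset S$ is infinite, then
$S'\in\mathcal S$ and $\lambda(S')=\lambda(S)$;
\item[(L3)] for each countable $A\subset Y$ the set
$\{\lambda(S):S\in\mathcal S,\ S\subset A\}$ is countable;
\item[(L4)] each value of $\lambda$ is taken at most $\cc$ times.
\end{itemize}
The values of $\lambda$ are called {\em labels}.
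\end{dfn}

\begin{lem}\label{label}
Each set of size at most $\cc^{+m}$ has a labeling with at most
$\cc^{+m}$ labels.
\end{lem}

\begin{proof}
Labelings restrict to subsets, so it suffices to label the cardinals
$\cc^{+m}$. For $m=0$ give all countably infinite sets the same label.

Suppose that $\lambda$ is a labeling of $\kappa=\cc^{+m}$ with domain
$\mathcal S$ and at most $\kappa$ labels. Fix injections
$i_\delta:\delta\to\kappa$ for $\delta<\kappa^+$. Let $\mathcal S'$
consist of the sets $S\subset\kappa^+$ of order type $\omega$ such
that $i_\delta[S]\in\mathcal S$ for $\delta=\sup S$, and put
$\lambda'(S)=(\delta,\lambda(i_\delta[S]))$. A set of order type
$\omega$ has the same supremum as its infinite subsets, so (L1) and
(L2) pass from $\lambda$ to $\lambda'$. So does (L3), because the
subsets of a countable set of ordinals have only countably many
suprema. Condition (L4) follows from the injectivity of the maps
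$i_\delta$.
\end{proof}

\begin{dfn}
A compactum $K$ is {\em tame} if the closure of each countable subset
of $K$ is first-countable. A set $B\subset K$ is {\em rich} if each
uncountable subset of $B$ contains a countable set whose closure in
$K$ is uncountable.
\end{dfn}

Finite products of tame compacta are tame. Each ordinal segment
$[0,\kappa]$ is tame, since its countable subsets have countable
closures. Subsets of rich sets are rich. We shall use two standard
facts, see \cite{En}: a $G_\delta$-point of a compactum has a
countable neighborhood base, and an uncountable first-countable
compactum has size $\cc$.

\begin{lem}\label{tame}
For every $m\in\omega$ there is a tame compactum containing a rich set
of size $\cc^{+m}$.
\end{lem}

\begin{proof}
The Cantor set is tame and is a rich subset of itself. So it suffices,
given a tame compactum $R$ with a rich subset of infinite size
$\kappa$, to construct a tame compactum $K$ with a rich subset of size
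$2^\kappa$. Fix an injection $h:\kappa\to R$ with rich range.

Let $2^{\le\kappa}$ be the set of binary sequences $s$ of ordinal
length $|s|\le\kappa$, and let $\Delta(s,t)$ be the length of the
longest common initial segment of $s$ and $t$. For
$s\in2^{\le\kappa}$ and $r\in R$ define
$u_{s,r}:2^\kappa\to[0,\kappa]\times R$ by
$$u_{s,r}(t)=\begin{cases}
(|s|,r)&\text{if $s\subset t$;}\\
\big(\Delta(s,t),h(\Delta(s,t))\big)&\text{otherwise.}
\end{cases}$$
In both cases the first coordinate equals $\Delta(s,t)$. Let $K$ be
the set of all functions $u_{s,r}$, with the topology of pointwise
convergence.

\smallskip
{\em The space $K$ is compact.} It is enough to show that $u_{s,r}$
has a limit in $K$ along each ultrafilter $\mathcal U$ on
$2^{\le\kappa}\times R$. Below, ``almost all'' refers to $\mathcal U$.
The sequences $v$ such that almost all $s$ extend $v$ form a chain.
Let $w$ be its union.

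If $t\in2^\kappa$ does not extend $w$, put $\xi=\Delta(w,t)<|w|$.
Almost all $s$ extend $w|(\xi+1)$, and for such $s$ we have
$u_{s,r}(t)=(\xi,h(\xi))=u_{w,r'}(t)$ for any $r,r'\in R$.

By the definition of $w$, almost no $s$ extends $w\cat0$ or $w\cat1$.
Hence almost every $s$ is either an initial segment of $w$ or
incomparable with $w$. For such $s$ the value $u_{s,r}(t)$ is the same
for all $t\supset w$. Its first coordinate $\Delta(s,w)$ converges to
$|w|$ along $\mathcal U$, and its second coordinate converges to some
$r^*\in R$. Consequently, $u_{s,r}$ converges to $u_{w,r^*}$.

\smallskip
{\em The compactum $K$ is tame.} Let $A\subset K$ be countable and
$u_{s,r}\in\overline A$. Choose $t_0,t_1\in2^\kappa$ extending
$s\cat0$ and $s\cat1$, respectively; if $|s|=\kappa$, put
$t_0=t_1=s$. Consider the continuous map
$$f:\overline A\to([0,\kappa]\times R)^2,\qquad
f(u)=(u(t_0),u(t_1)).$$
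If $f(u_{s',r'})=f(u_{s,r})$, then
$\Delta(s',t_0)=\Delta(s',t_1)=|s|$. This forces $s'=s$ and then
$r'=r$. So $\{u_{s,r}\}$ is a fiber of $f$. The range of $f$ is the
closure of a countable subset of a tame compactum, and hence is
first-countable. Therefore $u_{s,r}$ is a $G_\delta$-point of the
compactum $\overline A$.

\smallskip
{\em A rich subset.} Fix $r_0\in R$ and write $u_x=u_{x,r_0}$ for
$x\in2^\kappa$. These points are distinct, and we claim that they form
a rich set. Let $A\subset2^\kappa$ be uncountable. Call
$v\in2^{\le\kappa}$ {\em large} if it has uncountably many extensions
in $A$. The empty sequence is large.

Assume first that each large sequence has two incomparable large
extensions. Choose large sequences $v_\sigma$, $\sigma\in2^{<\omega}$,
so that $v_{\sigma\cat0}$ and $v_{\sigma\cat1}$ are incomparable
extensions of $v_\sigma$, and pick $x_\sigma\in A$ extending
$v_\sigma$. For every $v$ the set $K_v=\{u_{s,r}:v\subset s,\ r\in R\}$
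is closed: for a fixed $t\supset v$ it consists of those $u\in K$ for
which the first coordinate of $u(t)$ is at least $|v|$. Incomparable
sequences $v$ give disjoint sets $K_v$. For $g\in2^\omega$, any
cluster point of $(u_{x_{g|n}})_{n\in\omega}$ lies in
$\bigcap_nK_{v_{g|n}}$. Hence the countable set
$\{u_{x_\sigma}:\sigma\in2^{<\omega}\}$ has uncountable closure.

In the remaining case there is a large $v$ whose large extensions form
a chain. Take $t\in2^\kappa$ extending all of them, and let
$A'=\{x\in A:v\subset x\ne t\}$. For $x\in A'$ and $\xi=\Delta(x,t)$,
the sequence $x|(\xi+1)$ is determined by $\xi$. It extends $v$ and is
not an initial segment of $t$, so it is not large. Thus
$x\mapsto\Delta(x,t)$ is countable-to-one on the uncountable set $A'$.
Since $h$ is injective and has rich range, there is a countable
$A''\subset A'$ such that $\{h(\Delta(x,t)):x\in A''\}$ has
uncountable closure in $R$. This closure is the image of the compactum
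$\overline{\{u_x:x\in A''\}}$ under the continuous map sending $u$ to
the second coordinate of $u(t)$. So that compactum is uncountable.
\end{proof}

The next lemma produces one level of our space from the preceding one.
We say that a countably infinite set {\em converges} to a point $p$
if each neighborhood of $p$ contains all but finitely many of its
elements.

\begin{lem}\label{step}
Let $|Y|\le\cc^{+m}$ and let $e:Y\to M$ be an injection into a tame
compactum. There are a set $Y'$ of size at most $\cc^{+m}$, a map
$p:Y'\to M$, and countably infinite sets $S_y\subset Y$, $y\in Y'$,
with the following properties.
\begin{enumerate}
\item If $A\subset Y$ is countable and $\overline{e[A]}$ is
uncountable, then $S_y\subset A$ for uncountably many $y\in Y'$.
\item If $C\subset Y'$ and $\overline{p[C]}$ are both countable, then
there are pairwise disjoint cofinite subsets $S'_y\subset S_y$,
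$y\in C$, whose union $D$ has the following two properties:
$\overline{e[D]}$ is countable, and $D\cap S_z$ is finite for all
$z\in Y'\setminus C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda$ be a labeling of $Y$ given by Lemma~\ref{label}, with
domain $\mathcal S$. For a label $l$ let $Z_l$ be the union of all
sets with this label. By (L4), $|Z_l|\le\cc$. For $A\subset Y$ put
$$P_l(A)=\{q\in M: e[S]\text{ converges to $q$ for some }
S\in\mathcal S\text{ with }S\subset A,\ \lambda(S)=l\}.$$
Let $\mathcal A_l$ be the family of countable sets $A\subset Z_l$ with
$|P_l(A)|=\cc$. Since $|\mathcal A_l\times\omega_1|\le\cc$, a recursion
of length at most $\cc$ yields points
$$q_l(A,\alpha)\in P_l(A),\qquad
(A,\alpha)\in\mathcal A_l\times\omega_1,$$
which are pairwise distinct for each fixed $l$. Let $Y'$ be the set of
all pairs $y=(l,q_l(A,\alpha))$. Then $|Y'|\le\cc^{+m}$. For such a
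pair put $p(y)=q_l(A,\alpha)$, and choose $S_y\subset A$ with label
$l$ so that $e[S_y]$ converges to $p(y)$.

If $S_y\cap S_z$ is infinite, then $S_y$ and $S_z$ have the same label
by (L2), and $p(y)=p(z)$. Hence $S_y\cap S_z$ is finite for $y\ne z$.

(1) The compactum $\overline{e[A]}$ is first-countable and
uncountable, so it has size $\cc$. By first countability and (L1),
each point of $\overline{e[A]}\setminus e[A]$ belongs to some
$P_l(A)$. By (L3), only countably many of the sets $P_l(A)$ are
non-empty. As $\cc$ has uncountable cofinality, $|P_l(A)|=\cc$ for
some $l$. Since $P_l(A)=P_l(A\cap Z_l)$, we get
$A\cap Z_l\in\mathcal A_l$. The points
$(l,q_l(A\cap Z_l,\alpha))$, $\alpha<\omega_1$, are as required.

(2) Put $A=\bigcup_{y\in C}S_y$ and $F=\overline{p[C]}$. Then $F$ is a
countable compact subset of the first-countable space
$\overline{e[A]}$. So it has a countable base
$U_0\supset U_1\supset\cdots$ of neighborhoods in this space. Let
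$\Lambda$ be the set of labels of subsets of $A$. By (L3), the set
$$E=\big(Y'\cap(\Lambda\times F)\big)\setminus C$$
is countable. Enumerate $C=\{y_i\}$ and $E=\{z_j\}$ without
repetitions by initial segments of $\omega$, and put
$$S'_{y_i}=\{x\in S_{y_i}:e(x)\in U_i\}\setminus
\Big(\bigcup_{j<i}S_{y_j}\cup\bigcup_{j\le i}S_{z_j}\Big).$$
These sets are pairwise disjoint, and $S'_{y_i}$ is cofinite in
$S_{y_i}$. Let $D$ be their union.

A neighborhood of $F$ contains $e[S'_{y_i}]$ for all large $i$, and
all but finitely many points of $e[S'_{y_i}]$ for each of the
remaining $i$. So it contains all but finitely many points of $e[D]$.
It follows that the countable set $e[D]\cup F$ is compact, and hence
contains $\overline{e[D]}$.

Suppose that $D\cap S_z$ is infinite for some
$z=(l,q)\in Y'\setminus C$. Then $l\in\Lambda$ by (L2). Moreover,
$q\in F$, because an infinite subset of $e[D]$ converges to $q$. Thus
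$z=z_j$ for some $j$. But $D\cap S_{z_j}$ lies in the finite set
$\bigcup_{i<j}(S_{y_i}\cap S_{z_j})$, a contradiction.
\end{proof}

\section*{Proofs of Main Results}

For $n\in\omega$ let $\Sigma_n$ be the tree $\omega^{\le n}$ with the
following topology: a set $U$ is open if for each $s\in U$ of length
less than $n$ it contains $s\cat i$ for all but finitely many $i$. We
regard the root as the base point of $\Sigma_n$. This space is
zero-dimensional. Indeed, if $U$ is open and $s\in U$, then the nodes
$t\supset s$ such that the whole path from $s$ to $t$ lies in $U$ form
a clopen set.

\subsection*{Proof of Theorem~\ref{main}}
Put $\theta=\cc^{+m}$. By Lemma~\ref{tame}, there is a tame compactum
$K$ with a rich subset $B$ of size $\theta$. We define pairwise
disjoint sets $Y_n$ of size at most $\theta$ and maps
$e_n:Y_n\to K^{n+1}$ so that the last coordinate of $e_n$ is an
injection into $B$.

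Let $e_0$ be a bijection of a set $Y_0$ onto $B$. Given $e_n$, apply
Lemma~\ref{step} to it. We get a set $Y_{n+1}$, which we take disjoint
from the previous ones, a map $p_n:Y_{n+1}\to K^{n+1}$, and sets
$S_y\subset Y_n$ for $y\in Y_{n+1}$. Choose an injection
$b_n:Y_{n+1}\to B$ and put $e_{n+1}(y)=(p_n(y),b_n(y))$.

Call a set $A\subset Y_n$ {\em thin} if $\overline{e_n[A]}$ is
countable. Thin sets are countable, and the union of two thin subsets
of $Y_n$ is thin. We shall need two more properties.
\begin{itemize}
\item[(a)] If $A\subset Y_n$ is not thin, then $S_y\subset A$ for
uncountably many $y\in Y_{n+1}$.
\item[(b)] If $C\subset Y_{n+1}$ is thin, then there are pairwise
disjoint cofinite sets $S'_y\subset S_y$, $y\in C$, whose union $D(C)$
is thin and has finite intersection with $S_z$ for each
$z\in Y_{n+1}\setminus C$.
\end{itemize}
For countable $A$, property (a) is Lemma~\ref{step}(1). If $A$ is
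uncountable, then by the richness of $B$ it has a countable subset
$A'$ such that the projection of $e_n[A']$ to the last factor has
uncountable closure. By compactness, $A'$ is not thin, so we may apply
Lemma~\ref{step}(1) to $A'$. Property (b) follows from
Lemma~\ref{step}(2), since $\overline{p_n[C]}$ is a projection of the
countable compactum $\overline{e_{n+1}[C]}$.

Let $X=\{\infty\}\cup\bigcup_nY_n$. For $y\in Y_0$ put $B(y,k)=\{y\}$.
For $y\in Y_{n+1}$ enumerate $S_y$ in type $\omega$, and let $B(y,k)$
consist of $y$ and all but the first $k$ elements of $S_y$. Finally,
put
$$B(\infty,k)=\{\infty\}\cup\bigcup_{n\ge k}Y_n.$$
Give $X$ the topology for which these sets form a weak base. Then $X$
is a weakly first-countable $T_1$-space of size $\theta$. It is
scattered, because $\{y\}\cup\bigcup_{i<n}Y_i$ is open for each
$y\in Y_n$.

We claim that {\em each closed set $C\subset X$ with $\infty\notin C$
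lies in a countable clopen set $V$ with $\infty\notin V$.}

Put $C_n=C\cap Y_n$. Since $X\setminus C$ contains some $B(\infty,k)$,
there is $N$ such that $C_n=\emptyset$ for all $n>N$. If $C_n$ is not
thin, then by (a) and the closedness of $C$ the set $C_{n+1}$ is
uncountable, and hence not thin either. By induction, this contradicts
the choice of $N$. So all the sets $C_n$ are thin. Using (b), define
thin sets $V_n\subset Y_n$ by downward recursion:
$$V_N=C_N,\qquad V_n=C_n\cup D(V_{n+1})\quad\text{for }n<N.$$
The set $V=\bigcup_{n\le N}V_n$ is countable and contains $C$. It is
open, since together with a point $y\notin Y_0$ it contains a cofinite
subset of $S_y$.

To see that $V$ is closed, note that it misses $B(\infty,N+1)$ and
that the points of $Y_0$ are isolated. Let $z\in Y_{n+1}\setminus V$.
The set $S_z\cap C$ is finite because $C$ is closed and $z\notin C$.
If $n<N$, then $S_z\cap D(V_{n+1})$ is finite by (b). In all cases
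$S_z\cap V$ is finite, so some $B(z,k)$ misses $V$. This proves the
claim.

By the claim, $\infty$ has a base of clopen neighborhoods with
countable complements. In particular, $X$ is Lindel\"of. Since
$|X|=\theta$, the singleton $\{\infty\}$ is not an intersection of
fewer than $\theta$ open sets. Thus $\psi(X)=\theta$.

Finally, apply the above construction to $C=\{y\}$, where $y\in Y_N$.
Then $V_N=\{y\}$, and for $n<N$ the set $V_n$ is a disjoint union of
cofinite subsets of the sets $S_z$, $z\in V_{n+1}$. Therefore
\begin{itemize}
\item[(c)] each $y\in Y_N$ has a clopen neighborhood $V\not\ni\infty$
admitting a homeomorphism onto $\Sigma_N$ which sends $y$ to the root.
\end{itemize}
It follows that $X$ is zero-dimensional. \qed

\subsection*{Proof of Theorem~\ref{homog}}
For pointed spaces $(A,a)$ and $(A',a')$, let $A\vee A'$ be the
subspace $(A\times\{a'\})\cup(\{a\}\times A')$ of $A\times A'$, with
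base point $(a,a')$.

First we enlarge the space $X$ constructed above. Take the topological
sum of $\omega$ copies of each $\Sigma_n$, $n\in\omega$, and add a base
point $*$. Declare a set containing $*$ to be open if its trace on the
sum is open and contains all but finitely many roots. The resulting
space $W$ is countable, zero-dimensional and weakly first-countable.
The space $\Sigma_{n+1}$ arises in the same way from $\omega$ copies
of $\Sigma_n$. Hence $W\vee\Sigma_n$ and $W$ are homeomorphic as
pointed spaces for every $n$.

Let $P=X\vee W$, where $X$ has base point $\infty$. Denote the base
point of $P$ again by $\infty$, and put $Q=P\setminus\{\infty\}$. The
space $P$ is zero-dimensional, $|P|=\psi(P)=\cc^{+m}$, and each
neighborhood of $\infty$ has countable complement. It has a weak base
$B(y,k)$ with $B(y,k)\subset Q$ for $y\in Q$. By (c) and the choice of
$W$,
\begin{itemize}
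\item[(d)] each $y\in Q$ has a neighborhood $V\subset Q$, clopen in
$P$, such that $(P,\infty)\vee(V,y)$ and $(P,\infty)$ are homeomorphic
as pointed spaces.
\end{itemize}

Let $T=Q^{<\omega}$ and $T_s=\{t\in T:s\subset t\}$. For $s\in T$
define $\pi_s:T\to P$ by $\pi_s(t)=z$ if $s\cat z\subset t$, and
$\pi_s(t)=\infty$ if there is no such $z$. Give $T$ the weakest
topology making all the maps $\pi_s$ continuous. These maps separate
points, so $T$ embeds into $P^T$ and is zero-dimensional. The map
$\pi_\emptyset$ is a homeomorphism of $Q^{\le1}$ onto $P$, since the
other maps $\pi_s$ are constant on $Q^{\le1}$. Hence
$|T|=\psi(T)=\cc^{+m}$.

For $s=r\cat y\in T$ and sets $\infty\in U\subset P$ and
$y\in V\subset Q$ put
$$N(s;U,V)=\pi_s^{-1}(U)\cap\pi_r^{-1}(V)=\{s\}\cup
\bigcup_{z\in U\setminus\{\infty\}}T_{s\cat z}\cup
\bigcup_{z\in V\setminus\{y\}}T_{r\cat z}.$$
For $s=\emptyset$, here and below, everything involving $r$, $y$ and
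$V$ is to be omitted.

The sets $N(s;U,V)$ with $U,V$ open form a neighborhood base at $s$.
Indeed, consider a subbasic open set $\pi_u^{-1}(O)\ni s$. The cases
$u=s$ and $u=r$ are clear. If $u$ is a proper initial segment of $r$,
then $\pi_u$ is constant on $T_r\supset N(s;U,V)$. If $u\not\subset s$,
then $\infty\in O$, and so $\pi_u^{-1}(O)\supset T\setminus T_u$. In
this case the set $N(s;P,Q)$ becomes disjoint from $T_u$ after we
delete at most one point from $P$ or from $Q$.

\smallskip
{\em The space $T$ is weakly first-countable.} Put
$B_T(s,k)=N(s;B(\infty,k),B(y,k))$. Each neighborhood of $s$ contains
one of these sets. Conversely, suppose that $O\subset T$ contains some
$B_T(t,k)$ for each $t\in O$, and let $s=r\cat y\in O$. Put
$$U=\{\infty\}\cup\{z\in Q:T_{s\cat z}\subset O\},\qquad
V=\{y\}\cup\{z\in Q:T_{r\cat z}\subset O\}.$$
Applying the assumption to $s$, we get $B(\infty,k)\subset U$ and
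$B(y,k)\subset V$ for some $k$. Applying it to $s\cat z$, where
$z\in U\setminus\{\infty\}$, we get $B(z,k)\subset U$ for some $k$.
Applying it to $r\cat z$, where $z\in V\setminus\{y\}$, we get
$B(z,k)\subset V$ for some $k$. So $U$ and $V$ are open. Since
$N(s;U,V)\subset O$, the set $O$ is open. Thus $T$ is sequential and,
being non-discrete, satisfies $\cs^*_\chi(T)=\sbr_\chi(T)=\aleph_0$.

\smallskip
{\em The space $T$ is Lindel\"of.} Given an open cover, choose for
each $s\in T$ a member $O_s$ of it and a basic neighborhood
$N(s;U_s,V_s)\subset O_s$. Let $D$ be the smallest subset of $T$ which
contains $\emptyset$ and contains $s\cat z$ whenever $s\in D$ and
$z\in Q\setminus U_s$. It is countable, as all the sets
$Q\setminus U_s$ are. If $t\in T$ and $s$ is the longest initial
segment of $t$ lying in $D$, then $t\in N(s;U_s,V_s)$. So
$\{O_s:s\in D\}$ covers $T$.

\smallskip
{\em The space $T$ is homogeneous.} Let $s=r\cat y$. Take $V$ as in
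(d) and a homeomorphism $g:P\vee V\to P$ preserving the base point.
Define a bijection $\hat g$ of the clopen set $G=N(s;P,V)$ onto $T$ by
$$\hat g(s)=\emptyset,\qquad
\hat g(s\cat z\cat w)=g(z,y)\cat w,\qquad
\hat g(r\cat z'\cat w)=g(\infty,z')\cat w,$$
where $z\in Q$, $z'\in V\setminus\{y\}$ and $w\in T$. On $G$ we have
$\pi_\emptyset\circ\hat g=g\circ(\pi_s,\pi_r)$, and
$\pi_{\hat g(u)}\circ\hat g=\pi_u$ for $u\in G\setminus\{s\}$. The maps
$\pi_u$ with $u\notin G\cup\{r\}$ are constant on $G$. Hence $\hat g$
is a homeomorphism.

Consequently, any distinct points $s,t\in T$ have clopen neighborhoods
admitting a homeomorphism which sends $s$ to $t$. After shrinking, we
may assume that these clopen neighborhoods are disjoint. Exchanging
them and fixing all other points, we obtain a homeomorphism of $T$
sending $s$ to $t$. \qed

\subsection*{Proof of Proposition~\ref{p5}}
Clearly, (2) implies (1). Let $K$ be a counterexample to (2). A
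Fr\'echet-Urysohn compactum with countable $\cs^*$-character is
first-countable \cite[Proposition 7]{BZ}, so $K$ is not
Fr\'echet-Urysohn. Since $K$ is sequential, there are a set
$A\subset K$, distinct points $x_n\notin A$ converging to a point $x$,
and sequences $S_n\subset A$ converging to $x_n$, such that no
sequence in $A$ converges to $x$. We may assume that the sets
$S_n\cup\{x_n\}$ lie in pairwise disjoint open sets.

Collapse $C=\{x\}\cup\{x_n:n\in\omega\}$ to a point $c$. The quotient
$L$ is a sequential compactum. Each sequence in $K\setminus C$ which
converges to $c$ in $L$ has a subsequence converging in $K$ to a point
of $C$. Hence the images of countable $\cs$-networks at the points of
$C$ form a countable $\cs^*$-network at $c$. By
\cite[Proposition 2]{BZ}, $L$ has countable $\cs$-character.

All the sequences $S_n$ converge to $c$. If $L$ had a countable
$\sbr$-network at $c$, we could pick points $a_n\in S_n$ converging to
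$c$. But no subsequence of $(a_n)$ converges in $K$ to $x$ or to any
$x_k$. So $L$ is a counterexample to (1), and it is scattered if $K$
is. Under $\mathfrak b=\cc$, a scattered counterexample to (2) is the
Yakovlev compactum of \cite[Proposition 4]{BZ}. \qed

\subsection*{Proof of Proposition~\ref{p4}}
We use a familiar type of topology on the Cantor tree. For
$A\subset2^{<\omega}$ let $A'$ be the compact set of those
$x\in2^\omega$ all of whose initial segments have extensions in $A$.
Fix a Bernstein set $E\subset2^\omega$. Let
$Z=2^{<\omega}\cup\{\infty\}$, where the nodes are isolated and the
neighborhoods of $\infty$ are the sets $Z\setminus A$ with
$A\subset2^{<\omega}$ and $A'\cap E=\emptyset$.

If $x\in A'\cap E$, then any sequence of nodes $a_n\in A$ with
$a_n\supset x|n$ converges to $\infty$. So $Z$ is Fr\'echet-Urysohn.
If a set $S$ of nodes converges to $\infty$, pick $x\in S'\cap E$.
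Each neighborhood of $\infty$ contains
$\{\infty\}\cup\{s:s\supset x|n\}$ for some $n$, and this set has
infinite intersection with $S$. Thus $\cs^*_\chi(Z)=\aleph_0$.

For $x\notin E$, the complement of $A_x=\{x|n:n\in\omega\}$ is a
neighborhood of $\infty$. If $A'\cap E=\emptyset$, then $A'$ is
countable, so $A$ contains only countably many of the sets $A_x$.
Hence $\chi(Z)=\cc$. It remains to recall that $\sbr_\chi=\chi$ for
Fr\'echet-Urysohn spaces \cite[Proposition 1]{BZ}. \qed

\subsection*{Proof of Proposition~\ref{p1}}
By \cite[Proposition 8]{BZ}, $\cs^*_\chi(\alpha\cc)$ is the least
weight of a space of size $\cc$ without non-trivial convergent
sequences, and $\cs_\chi(\alpha\cc)$ is the least weight of a space of
size $\cc$ whose countable subspaces are all discrete.

Force with finite partial functions from $\omega_3\times\omega_1$ to
$2$. Then $\cc=\aleph_3$, and the rows of the generic matrix are $\cc$
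distinct points of $2^{\omega_1}$. Any injective $\omega$-sequence of
row indices belongs to the extension by countably many columns. Each
of the other columns takes both values infinitely often along this
sequence. So $\cs^*_\chi(\alpha\cc)\le\aleph_1$.

Now consider a topology on $\omega_3$ with a base
$\{U_i:i<\omega_1\}$ in the extension. For $\beta<\omega_3$ take a
nice name $\tau_\beta$ for $\{i:\beta\in U_i\}$, supported by a set
$J_\beta$ of size $\aleph_1$. As $2^{\aleph_1}=\aleph_2$ in the ground
model, there are distinct $\beta_n$, $n\in\omega$, such that the sets
$J_{\beta_n}$ form a $\Delta$-system with root $J$, and the names
$\tau_{\beta_n}$ are isomorphic via bijections fixing $J$ pointwise.

Suppose that a condition $q$ forces $i\in\tau_{\beta_0}$. Choose $n>0$
so that $J_{\beta_n}\setminus J$ misses the domain of $q$. The copy of
$q|J_{\beta_0}$ on $J_{\beta_n}$ is compatible with $q$ and forces
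$i\in\tau_{\beta_n}$. By density, $\beta_0$ is not isolated in
$\{\beta_n:n\in\omega\}$. Therefore $\cs_\chi(\alpha\cc)>\aleph_1$.
\qed

\end{document}
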